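# Removal of the Arrhenius slowdown from Langevin dynamics by antisymmetric coupling of replicas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ohzeki and Ichiki coupled two replicas of a Langevin system by an antisymmetric mixture of their forces and showed that the spectral gap does not decrease. We determine how far the gap can be opened by a force of the same form on many replicas. For every smooth confining potential with bounded Hessian, constant couplings raise the gap to an explicit value that contains no barrier height. If the global minimum is unique and nondegenerate, the optimal gap stays between two positive constants as the temperature vanishes. In general it is at least of order $T^3$. The potential, the temperature and the noise of every replica are left unchanged.

## 1. Introduction

Langevin dynamics is a standard way to sample the Gibbs–Boltzmann distribution of an energy $E$ at temperature $T$. If $E$ has several valleys, its relaxation time grows like $e^{\Delta/T}$, where $\Delta$ is a barrier height. One remedy is an additional force that keeps the steady state but violates the detailed balance condition (DBC). Ohzeki and Ichiki [1] proposed a simple one: duplicate the system and let each replica feel the gradient of the other, with opposite signs. Their guarantee is that the spectral gap does not decrease. Hwang, Hwang-Ma and Sheu [2] proved this inequality for general drifts that preserve the distribution.

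Later work measured the gain from forces given by a constant antisymmetric matrix times the gradient. The optimal matrix is known for Gaussian distributions [2,3]. The coupling has been extended to many replicas [4] and applied to a spin glass [5]. For multivalley potentials, the Eyring–Kramers formulas [6] show that a fixed force of this type improves the prefactor and leaves $e^{\Delta/T}$ in place. The exponential factor has been removed by other means, including time-dependent mixing flows [7], cellular flows carried to the target by a change of variables [8], and replicas at higher temperatures [9].

In this study we show that the constant antisymmetric coupling alone removes the exponential factor, provided that the number of replicas and the strength of the force may depend on $E$ and $T$. The bound concerns the gap of the whole coupled system, so it covers all observables. We also give an upper bound, which is of the same order at low temperature when the global minimum is unique and nondegenerate. The proof uses limits and gives no estimate of the required number of replicas or strength.

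The next section defines the dynamics and constructs the coupling. The third section states the bounds and evaluates them. The fourth and fifth sections give the proof, and the last section summarizes.

## 2. Sampling method: Langevin equation for many replicas

### 2.1. Replicated system

Let $E$ be smooth on $\mathbb R^N$ with bounded Hessian. We assume that $|\nabla E|\to\infty$ at infinity and that $e^{-E/T}$ is integrable. For a real antisymmetric $n\times n$ matrix $K$, consider

$$dx_i=\Big(-\nabla E(x_i)+\gamma\sum_{j=1}^nK_{ij}\nabla E(x_j)\Big)dt+\sqrt{2T}\,dW_i .\tag{1}$$

The duplicate system of [1] is the case $n=2$.

Write $U=E/T$, $\pi\propto e^{-U}$, $F=\nabla U$, $F_j=F(x_j)$ and $L=\sup\|\nabla^2U\|$. The steady state of (1) is $\pi^{\otimes n}$. Averages and norms refer to this measure, and inner products are antilinear in the first argument. We set $\mathcal E(u)=\|\nabla u\|^2$.

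Integration by parts gives $\|Fu\|^2\le2NL\|u\|^2+4\mathcal E(u)$. Hence $H^1$ embeds compactly in $L^2$, and $\pi$ has a finite Poincaré constant $C_P$. Also, $E$ is bounded below, and following its steepest descent shows that it grows at least linearly.

### 2.2. Operator form

Put $a_i=\nabla_i$ and $a_i^\dagger=F_i-\nabla_i$. The generator of (1) is $T(S+\gamma A)$, where

$$S=-\sum_i a_i^\dagger\cdot a_i,\qquad A=\sum_{i,j}K_{ij}F_j\cdot\nabla_i .$$

The Hermitian part $S$ does not depend on the coupling. The anti-Hermitian part has the form

$$\mathfrak a(u,v)=\langle u,Av\rangle=\sum_{i,j}K_{ij}\langle\nabla_ju,\nabla_iv\rangle,\qquad |\mathfrak a(u,v)|\le\|K\|\sqrt{\mathcal E(u)\mathcal E(v)} .\tag{2}$$

The generator therefore has compact resolvent. Its gap $\lambda(\gamma K)$ is the infimum of $-\mathrm{Re}\,z$ over its nonzero eigenvalues $z$.

The flow generated by $A$ preserves the measure and has Lipschitz constant at most $e^{L\|K\||t|}$. Together with (2), this gives

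$$\mathcal E(e^{tA}u)\le e^{2L\|K\||t|}\mathcal E(u),\qquad \|e^{tA}u-u\|^2\le2|t|\,\|K\|e^{L\|K\||t|}\mathcal E(u).\tag{3}$$

### 2.3. Construction of the coupling

Fix $0<\varepsilon<1$. Choose $\beta>0$ and frequencies $\omega_1,\dots,\omega_q>0$ such that

$$m=\beta\sum_{j=1}^q\omega_j^2(\delta_{\omega_j}+\delta_{-\omega_j})\quad\text{is within }\varepsilon\text{ of}\quad \mathbf 1_{\varepsilon<|\omega|<1/\varepsilon}\,|\omega|^{-1/2}d\omega\tag{4}$$

in the bounded-Lipschitz norm. To do so, take $q$ large, divide $(\varepsilon,1/\varepsilon)$ into $q$ intervals of equal mass $\beta$ for $\omega^{-5/2}d\omega$, and pick one point in each.

A *ring* is a group of $\ell>2q$ replicas labelled by $\mathbb Z_\ell$ and coupled by

$$\kappa_{yy'}=\frac2\ell\sum_{j=1}^q\omega_j\sin\frac{2\pi j(y-y')}{\ell}.$$

The nonzero eigenvalues of $\kappa$ are $\pm i\omega_j$, and each row has squared norm $O(1/\ell)$.

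Each replica will belong to $d$ rings, where $d$ is even and $d/\ell\to\beta$ as $\ell\to\infty$. Take a finite covering of the complete bipartite graph between $\mathbb Z_\ell$ and $\{1,\dots,d\}$. Vertices above $\mathbb Z_\ell$ are replicas. A vertex above $c$ is a ring that couples its neighbours by $(-1)^c\kappa$. The matrix $K$ is the sum over all rings.

We choose the covering so that

$$\text{its girth exceeds }\ell,\qquad \|K\|\le C_\varepsilon\ \text{ uniformly in }\ell.\tag{5}$$

Such a covering exists. On the universal covering tree, split $K$ into parent–child and sibling entries. This bounds its norm by $\max_j\omega_j+2(\sum_jK_{ij}^2)^{1/2}$, uniformly in $\ell$. Now take a uniformly random covering and let the number of sheets grow. We use two published results.

- Polynomials with matrix coefficients in independent uniform permutation matrices, restricted to the complement of the constants, have norms converging in probability to their norms in the regular representation of the free group [10].
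- The numbers of cycles of bounded length converge jointly to independent Poisson variables [11, Section 5].

On vectors constant along the fibres, $K$ vanishes because the signs $(-1)^c$ cancel. The norm bound thus holds with probability tending to one, while the girth condition has positive limiting probability. This proves (5).

Reflecting the labels of a ring reverses its sign. All replicas and all rings therefore look alike within any tree-shaped neighbourhood.

## 3. Attainable acceleration

### 3.1. Bounds on the optimal gap

Define

$$\lambda_{\rm opt}=\sup_{n,K}\ \liminf_{\gamma\to\infty}\lambda(\gamma K).$$

We introduce finite-dimensional spaces of functions of one replica:

$$\mathcal V=\{f:\ \nabla f=c+MF\text{ for a constant vector }c\text{ and matrix }M\},$$
$$\mathcal W_j=\mathrm{span}\{\pi^{-1}\partial^\alpha\pi:\ |\alpha|\le j\}.$$

Thus $\mathcal W_0$ consists of the constants and $\mathcal W_1=\mathrm{span}\{1,F\}$. We put $\mathcal W_j=\{0\}$ for $j<0$. The space $\mathcal V$ contains the coordinates and the energy.

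For either kind of space, let $\tau(\cdot)$ be the maximum of $\mathrm{Var}(f)/\mathcal E(f)$ over its nonconstant elements. Set $\tau_*=\max\{\tau(\mathcal V),\tau(\mathcal W_2)\}$.

**Theorem.** *Under the assumptions of Section 2.1,*

$$\frac{T}{\tau_*}\ \le\ \lambda_{\rm opt}\ \le\ \frac{\langle\mathrm{tr}\,\nabla^2E\rangle}{C_V},\qquad C_V=\frac{\mathrm{Var}(E)}{T^2}.\tag{6}$$

*For every $\lambda<T/\tau_*$, one of the matrices of Section 2.3 has $\lambda(\gamma K)>\lambda$ for all sufficiently large $\gamma$.*

Under the DBC the gap is $T/C_P$, where $C_P$ maximizes the same ratio over all functions. The Arrhenius factor comes from functions that are nearly constant in each valley. We now check that $\mathcal V$ and $\mathcal W_2$ contain no such slow functions.

### 3.2. Arbitrary potentials

Let $\bar x=\langle x\rangle$ and $\sigma^4=\langle|x-\bar x|^4\rangle$. The identities $\langle F(x-\bar x)^{\rm T}\rangle=1$ and $\langle FF^{\rm T}\rangle=\langle\nabla^2U\rangle$ give $\sigma^{-2}\le\langle FF^{\rm T}\rangle\le L$. It suffices to consider real $f$, and $|M|$ denotes the Frobenius norm.

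For $f\in\mathcal V$ we have $\mathcal E(f)\ge|c|^2+|M|^2/\sigma^2$. Since $|F(x)|\le L(\sigma+|x-\bar x|)$,

$$\|f-f(\bar x)\|\le\sigma|c|+\tfrac32L\sigma^2|M| .$$

Hence $\tau(\mathcal V)\le\sigma^2+\frac94L^2\sigma^6$.

A centred $f\in\mathcal W_2$ equals $a^\dagger\cdot h$, with $h=c+MF$ and $M$ symmetric. Pairing $f$ with $c\cdot(x-\bar x)$ and with $\frac12(x-\bar x)^{\rm T}M(x-\bar x)$ gives $|c|\le\sigma\|f\|$ and $|M|\le\frac12\sigma^2\|f\|$. From $\|f\|^2\le\|\nabla f\|\|h\|$ we obtain $\tau(\mathcal W_2)\le\sigma^2+\frac14L\sigma^4$.

As $L\sigma^2\ge1$, both bounds are below $4L^2\sigma^6$. Therefore

$$\lambda_{\rm opt}\ge\frac{T^3}{4\sigma^6\sup\|\nabla^2E\|^2}.\tag{7}$$

The width $\sigma$ stays bounded as $T\to0$.

### 3.3. One degree of freedom

For $N=1$ we have $\mathcal V=\mathrm{span}\{1,x,U\}$, so $\tau(\mathcal V)\le\mathrm{Var}(x)+\mathrm{Var}(U)/\langle F^2\rangle$. Every centred $f\in\mathcal W_2$ equals $-Su$ for some $u\in\mathcal V$. Then $\|f\|^4\le\mathcal E(f)\mathcal E(u)$ and $\mathcal E(u)\le\tau(\mathcal V)\|f\|^2$, so $\tau_*=\tau(\mathcal V)$. The theorem gives

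$$\frac{C_V}{\langle E''\rangle}\le\frac1{\lambda_{\rm opt}}\le\frac{C_V}{\langle E''\rangle}+\frac{\mathrm{Var}(x)}T .$$

Take the double valley $x^4/4-x^2/2$ of [1], continued with quadratic growth far from the origin. Its optimal relaxation time is at most $(1+o(1))/T$, compared with order $e^{1/(4T)}$ under the DBC.

### 3.4. Low-temperature limit

Suppose $E$ has a unique global minimum $x_*$, with positive definite Hessian $H$. Then, whatever the other valleys and barriers are,

$$\lambda_{\min}(H)\le\liminf_{T\to0}\lambda_{\rm opt}\le\limsup_{T\to0}\lambda_{\rm opt}\le\frac{2\,\mathrm{tr}H}N .\tag{8}$$

Indeed, in the variable $y=(x-x_*)/\sqrt T$ the measure tends to the Gaussian with precision $H$. The matrices $M$ allowed in $\mathcal V$ do not depend on $T$. Modulo constants, the bases of $\mathcal V$ and of $\mathcal W_2$ given by $(c,M)$ in this variable each tend to linearly independent polynomials. Their covariance and Dirichlet matrices converge by Laplace's method, and the Gaussian Poincaré inequality gives the lower bound. The upper bound follows from $C_V\to N/2$.

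The lower bounds in (6) and (8) are attained for quadratic $E$. In that case the drift matrix $(1-\gamma K)\otimes H$ has gap $\lambda_{\min}(H)$ for every coupling.

## 4. Mathematical assurance: reduction to one replica in a field

For large $\gamma$, a slow mode is an eigenfunction of $A$ with bounded Dirichlet form, so it involves few replicas at a time. The other replicas act on a given one as a field. Unless the mode depends on that replica in a very restricted way, it sends waves into three or more branches of the graph. A set of few points on a tree has few branching points, and this will rule out such radiation.

### 4.1. Strong-force limit

The compactness arguments of this subsection are known [8,12]. We include them for completeness.

We first prove the upper bound in (6). Work with centred functions, and let $\mathcal I=\{v\in H^1:\mathfrak a(\cdot,v)=0\}$. If $f_\gamma\to f$ weakly, then $u_\gamma=(1-S-\gamma A)^{-1}f_\gamma$ is bounded in $H^1$. Every limit point $u$ lies in $\mathcal I$ and satisfies

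$$\langle v,u\rangle+\langle\nabla v,\nabla u\rangle=\langle v,f\rangle\qquad(v\in\mathcal I).$$

By compactness, the resolvents converge in norm to the resolvent of $\mathcal E$ restricted to $\mathcal I$. Isolated eigenvalues persist under norm convergence. Since $\sum_i(U(x_i)-\langle U\rangle)\in\mathcal I$, we obtain $\limsup_\gamma\lambda(\gamma K)\le T\langle|F|^2\rangle/\mathrm{Var}(U)$, which is the upper bound.

For the lower bound, suppose that $\liminf_\gamma\lambda(\gamma K)\le T\lambda_0$ for every matrix of Section 2.3. We must show that $\lambda_0\tau_*\ge1$.

A normalized eigenfunction of $S+\gamma A$ with eigenvalue $z$ has $\mathcal E=-\mathrm{Re}\,z$ and $|\mathrm{Im}\,z|\le\gamma\|K\|\mathcal E$. Letting $\gamma\to\infty$ gives, for each $(\varepsilon,\ell)$, a centred function $\psi$ and a real $\theta$ with

$$\|\psi\|=1,\qquad\mathcal E(\psi)\le\lambda_0,\qquad|\theta|\le\|K\|\lambda_0,\qquad\mathfrak a(u,\psi)=i\theta\langle u,\psi\rangle\quad(u\in H^1).\tag{9}$$

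We let $\ell\to\infty$ in this section and $\varepsilon\to0$ in the next. Both limits are taken along ultrafilters, so all bounded numerical sequences converge. Error constants in this section may depend on $\varepsilon$.

### 4.2. Counting the branching points

We use the Hoeffding decomposition $u=\sum_Zu_Z$. Here $u_Z$ depends only on the replicas in the set $Z$ and has mean zero in each of them. The decomposition is orthogonal for the norm and for each $\|\nabla_ju\|^2$. The Poincaré inequality gives

$$\sum_Z|Z|\,\|\psi_Z\|^2\le C_P\lambda_0.\tag{10}$$

A term $\langle\nabla_ju_Z,\nabla_{j'}v_{Z'}\rangle$ vanishes unless $j\in Z$, $j'\in Z'$, and the two sets agree outside $\{j,j'\}$. In particular, $\mathfrak a$ changes $|Z|$ by at most one.

Put $k=\lfloor\ell^{1/8}\rfloor$ and $R_0=\lfloor\ell^{1/2}\rfloor$. Let $\chi$ equal $1$ on $[-1,1]$, vanish outside $[-2,2]$, and be linear in between. Define $\psi'=\sum_Z\chi(|Z|/k)\psi_Z$. Commuting this cutoff through $\mathfrak a$ in (9) gives

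$$|\mathfrak a(u,\psi')-i\theta\langle u,\psi'\rangle|\le Ck^{-1}\mathcal E(u)^{1/2}.\tag{11}$$

Two replicas are at distance one if they share a ring. For $R\le2R_0$, the ball of radius $R$ about replica $i$ consists of $i$ and $d$ identical *branches*, one for each ring through $i$. Let $p(i,Z)$ be the number of branches that meet $Z$. We say that $Z$ *marks* $i$ if $i\in Z$ or $p(i,Z)\ge3$.

For $|Z|\le2k$ and large $\ell$,

$$\#\{i\text{ marked}\}\le2|Z|,\qquad\sum_{i\text{ marked}}(1+p(i,Z))\le7|Z|,\qquad\#\{i:p(i,Z)\ge2\}\le C\ell^{3/4}.\tag{12}$$

To see this, take the union of all paths in the bipartite graph that join two points of $Z$ and have at most $8R_0$ edges. It has $O(R_0k^2)=O(\ell^{3/4})$ edges, so it is a forest by (5). Its leaves lie in $Z$, and a replica with $p\ge2$ has degree at least $p$ in it. In a forest, $\sum(\deg-2)_+$ is at most the number of leaves. All three bounds follow.

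We now choose the radius. Let $\delta_R$ be the sum of $\|\nabla_j\psi'_Z\|^2$ over all $(i,Z,j)$ such that $Z$ marks $i$ at radius $2R_0$ and $j$ is at distance $R$ or $R+1$ from $i$. By (12), $\sum_R\delta_R\le8k\lambda_0$. We fix $R\in[R_0,2R_0)$ with

$$\delta_R\le8k\lambda_0/R_0.\tag{13}$$

### 4.3. Field operators

For each $i$, split

$$A=A_0+A_\partial+D^\dagger\cdot a_i-a_i^\dagger\cdot D,\qquad D=\sum_jK_{ij}\nabla_j .$$

The part $A_\partial$ contains the couplings across the boundary of the ball. The part $A_0$ evolves each branch and the exterior separately.

Let $\mathcal K_\ell$ be the direct sum, over $i$, of the $L^2$ spaces of all variables other than $x_i$. On it define $i\Theta=A_0-i\theta$. Let $\Pi_c$ average over branch $c$, and put $\mathcal N=\sum_c(1-\Pi_c)$. This operator commutes with $\Theta$. We call its eigenspace $\mathcal N=p$ *sector* $p$.

Branch $c$ exerts the force $\eta_c=\sum_{j\in c}K_{ij}F_j$ on replica $i$. Define a positive matrix-valued measure by

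$$\sum_c\langle\eta_c^\alpha,e^{tA_0}\eta_c^{\alpha'}\rangle=\int e^{its}\nu_{\alpha\alpha'}(ds).$$

For $f:\mathbb R\to\mathbb C^N$, set $f_c=\sum_\alpha f_\alpha(-iA_0)\eta_c^\alpha$ and $B^\dagger(f)=\sum_cf_c\Pi_c$. Let $B(f)$ be the adjoint, and put $b_\alpha=B(e_\alpha)$, where $e_\alpha$ is a constant unit vector.

Let $D_c$ be the part of $D$ in branch $c$. Integration by parts gives $\Pi_cD_cu=\Pi_c(\eta_cu)$. Hence $D=b+D^\circ$ with $D^\circ=\sum_c(1-\Pi_c)D_c$. The operator $D^\circ$ commutes with every $\Pi_c$, so

$$\|D^\circ u\|^2\le Cp\,\ell^{-1}\mathcal E(u)\quad\text{in sector }p.\tag{14}$$

Call a sequence $\Phi_\ell\in\mathcal K_\ell$ *regular* if it lies in a fixed finite set of sectors and $\|\Phi_\ell\|^2+\mathcal E(\Phi_\ell)$ is bounded. Let $\mathcal K$ be the Hilbert space obtained from these sequences with the limiting inner product.

By (3), $e^{it\Theta}$ preserves regularity and induces a strongly continuous unitary group on $\mathcal K$. Also by (3), the measures $\nu$ are tight. We denote their limit again by $\nu$.

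If $f$ is the Fourier transform of a compactly supported measure, then $\sum_c\mathcal E(f_c)$ is bounded, so $B(f)$ and $B^\dagger(f)$ preserve regularity. They extend by continuity to all $f\in L^2(\nu)$. With $f_t(s)=e^{its}f(s)$, they satisfy on $\mathcal K$

$$[B(f),B^\dagger(h)]=\langle f,h\rangle_\nu,\qquad[B(f),B(h)]=0,\qquad e^{it\Theta}B^\dagger(f)e^{-it\Theta}=B^\dagger(f_t),\tag{15}$$

$$\sum_j\|B(f^{j})\Phi\|^2\le\langle\Phi,\mathcal N\Phi\rangle\quad\text{for orthonormal }f^j.\tag{16}$$

Indeed, at finite $\ell$ the first commutator equals $\sum_c(\langle f_c,h_c\rangle\Pi_c-|h_c\rangle\langle f_c|)=\langle f,h\rangle_\nu+O(\mathcal N/d)$. The other two relations are exact. Inequality (16) is Bessel's inequality in the direct sum of the branch spaces.

### 4.4. Local equation

Let $\Psi_\ell\in L^2(\pi)\otimes\mathcal K_\ell$ have as its $i$th component the sum of $\psi'_Z$ over the sets $Z$ that mark $i$. The first tensor factor carries the variable $x_i$. Define $\Psi\in L^2(\pi)\otimes\mathcal K$ by

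$$\langle g\otimes\Phi,\Psi\rangle=\lim_\ell\langle g\otimes\Phi_\ell,\Psi_\ell\rangle .$$

Write $a$ for the gradient and $\Pi$ for the average in the first factor. Then

$$\|(1+\mathcal N)^{1/2}\Psi\|^2\le7C_P\lambda_0,\qquad\|a\Psi\|^2\le\lambda_0,\qquad\|(1-\Pi)\Psi\|\ge1.\tag{17}$$

The first two bounds follow from (9), (10) and (12). For the third, keep only the sets with $i\in Z$ and $|Z|\le j$, for fixed $j$. This orthogonal projection of $\Psi_\ell$ has squared norm at least $1-C_P\lambda_0/j$ and Dirichlet form at most $j\lambda_0$. Expanding its first factor in eigenfunctions of $a^\dagger\cdot a$ approximates it, uniformly in $\ell$, by finite sums of regular tensors. It therefore survives in the limit, and we let $j\to\infty$.

Take $g\in H^1(\pi)$ and $\Phi\in\mathrm{Dom}\,\Theta$ in sector $p$. Call $\Xi=g\otimes\Phi$ *admissible* in the following cases:

- $p\ge3$;
- $p=2$ and $g\perp\mathcal W_0$;
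- $p\le1$ and $g\perp\mathcal W_1$.

We claim that every admissible $\Xi$ satisfies

$$\big\langle(i\Theta+b^\dagger\cdot a-a^\dagger\cdot b)\,\Xi,\ \Psi\big\rangle=0.\tag{18}$$

Smooth time averages of regular sequences form a core for $\Theta$, so we may take $\Phi$ of that kind. The component $\Xi_i$ contains only sets that mark $i$. Apply (11) to the part $u$ of $\sum_i\Xi_i$ with $|Z|\le2k$. By (12), $\mathcal E(u)\le Ck$, and therefore

$$\sum_i\big[\mathfrak a(\Xi_i,\psi')-i\theta\langle\Xi_i,\psi'\rangle\big]\to0 .$$

Split the $i$th term as in Section 4.3.

1. The part $A_0-i\theta$ preserves marking. It contributes $-\langle i\Theta\Xi,\Psi_\ell\rangle$.
2. The part $A_\partial$ connects sets that mark $i$ only to sets that mark $i$ at radius $R+1$. It contributes $O(\delta_R^{1/2})$, which vanishes by (13).
3. The term $\langle D\Xi_i,a_i\psi'\rangle$ contributes $\langle b\Xi,a\Psi_\ell\rangle+O(\ell^{-1/2})$, by (14).
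4. The term $-\langle a_i\Xi_i,D\psi'\rangle$ contributes $-\langle a\Xi,b\Psi_\ell\rangle+O(\ell^{-1/8})$.

The last item needs a justification. If $p\le1$, then $\nabla g$ has mean zero, so only sets containing $i$ enter. If $p\ge2$, then $b$ involves only sets with $p(i,Z)\ge3$, and $D^\circ$ only sets with $p(i,Z)\ge2$. In both cases $b$ acts on marked components only. The $D^\circ$ terms sum to $O((\ell^{3/4}/\ell)^{1/2})$ by (12) and (14). This proves (18).

## 5. Mathematical assurance: analysis of the slow modes

### 5.1. Spectrum of the field

We compute $\nu$ by a cavity argument, in the spirit of the self-consistent theory on trees and of Lloyd's model [13].

A branch consists of $\ell-1$ members of a ring, each of which is the root of an identical subtree. Let $A'$ generate the flow in one isolated subtree. Let $\mu$ be the spectral measure, under $A'$, of $F$ at the root. Its total mass is $\langle FF^{\rm T}\rangle$, and it is tight in $\ell$ by (3). For $\mathrm{Re}\,z>0$ put

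$$r(z)=\int\frac{\mu(ds)}{z-is},\qquad\Sigma(z)=\int\frac{\nu(ds)}{z-is}.$$

For a matrix, $\mathrm{Re}$ denotes the Hermitian part. The Cauchy–Schwarz inequality gives $\mathrm{Re}\,r(z)^{-1}\ge\mathrm{Re}\,z/L$. We show that in the limit $\ell\to\infty$,

$$\Sigma(z)=\int\big(r(z)^{-1}+i\omega\big)^{-1}m(d\omega).\tag{19}$$

First take $\mathrm{Re}\,z$ large. The functions $G_j=(z-A'_j)^{-1}F_j$ on the subtrees are then uniformly Lipschitz, and $\langle\nabla_jG_j\rangle=r$. Let $\kappa'$ be the ring matrix without replica $i$. For $u=\sum_jv_j\cdot G_j$ we find

$$(z-A_0)u=\sum_jF_j\cdot\big[(1+\kappa'\otimes r)v\big]_j-\sum_{j,j'}\kappa'_{jj'}F_{j'}\cdot(\nabla_jG_j-r)v_j .$$

In the last sum, different unordered pairs are orthogonal. Its norm is therefore $O(|v|\ell^{-1/2})$.

Let $w$ be the $i$th row of the ring matrix. Solving for $v$ so that the first sum is a component of $\eta_c$ gives

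$$\Sigma=d\,w^{\rm T}(r^{-1}+\kappa')^{-1}w+o(1).$$

Replacing $\kappa'$ by the full ring matrix is a perturbation of norm $O(\ell^{-1/2})$. Fourier diagonalization then yields (19), and analyticity extends it to $\mathrm{Re}\,z>0$.

From here on, constants are independent of $\varepsilon$. The choice (4) is made because of the identity

$$\int_0^\infty\omega^{-1/2}(r^{-1}\pm i\omega)^{-1}d\omega=\pi e^{\mp i\pi/4}r^{1/2}.\tag{20}$$

The integrands have positive Hermitian part. Also $\|r^{1/2}\|\le2\|r\|^{1/2}$, as follows from $r^{1/2}=\frac1\pi\int_0^\infty t^{-1/2}r(t+r)^{-1}dt$ and $\|r(t+r)^{-1}\|\le\min(1,\|r\|/t)$. Hence, for $\mathrm{Re}\,z\ge1$,

$$0\le\mathrm{Re}\,\Sigma(z)\le C\|r(z)\|^{1/2}+C\varepsilon/\mathrm{Re}\,z.\tag{21}$$

Taking $z=\Lambda\ge1$ gives

$$\mathrm{tr}\,\nu([-\Lambda,\Lambda])\le C\Lambda^{1/2}.\tag{22}$$

We next bound the tail of $\mu$. Let $x_0$ be the root of a subtree and $\eta$ the force exerted on it by its own branches. In this paragraph $A_0$ and $D$ refer to those branches, for which (22) holds by the same proof. For $0<t\le1$, put $\xi=\int_0^t(1-t'/t)e^{t'A_0}\eta\,dt'$. Then

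$$A'(x_0+\xi)=\frac1t\int_0^te^{t'A_0}\eta\,dt'-F(x_0)\cdot D\xi .$$

The matrix $D\xi$ is a sum of independent terms, with mean $\langle\eta\,\xi^{\rm T}\rangle$ and with variance tending to zero as $\ell\to\infty$. The spectral multiplier that produces $\xi$ from $\eta$ is at most $\min(t,2/|s|)$. In the limit, (22) therefore gives $\|\xi\|\le Ct^{3/4}$, $\|D\xi\|\le Ct^{1/2}$ and $\|A'(x_0+\xi)\|\le Ct^{-1/4}$.

It follows that $\|e^{tA'}x_0-x_0\|\le Ct^{3/4}$. Since $F$ is Lipschitz, $\int|e^{its}-1|^2\,\mathrm{tr}\,\mu(ds)\le Ct^{3/2}$. Averaging over $t$ gives $\mathrm{tr}\,\mu(|s|>\Lambda)\le C\Lambda^{-3/2}$. Thus $\|r(1+is)\|\le C/(1+|s|)$, and (21) yields

$$\mathrm{tr}\,\nu([s,s+1])\le C\big((1+|s|)^{-1/2}+\varepsilon\big).\tag{23}$$

Finally let $\varepsilon\to0$. The measures $\mu$ converge weakly without loss of mass, and the measures $\nu$ converge vaguely to a measure $\nu_*$. By (19), (20) and (22), the limiting transforms satisfy $\Sigma_*=\sqrt2\,\pi\,r_*^{1/2}$. We need three properties:

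$$\nu_*=\rho(s)\,ds,\qquad\int\frac{\mathrm{tr}\,\rho(s)^{-1}}{1+s^2}\,ds<\infty,\qquad L^2(\nu_*)\text{ contains no nonzero polynomial}.\tag{24}$$

By (20), each function $h=v^*\Sigma_*v$ has $|\arg h|\le\pi/4$. So $(\mathrm{Re}\,h)^{3/2}$ is dominated by a multiple of the positive harmonic function $\mathrm{Re}(h^{3/2})$. The Poisson integrals of $\nu_*$ are thus bounded in $L^{3/2}_{\rm loc}$, which gives the first property.

The sector condition also lets us write $\Sigma_*=X^{1/2}(1+iY)X^{1/2}$, with $X=\mathrm{Re}\,\Sigma_*>0$ and $Y$ Hermitian of norm at most one. Hence $X^{-1}\le2\,\mathrm{Re}\,\Sigma_*^{-1}$. The right side is positive and harmonic, so Fatou's lemma gives the second property.

For the third, suppose a polynomial with leading coefficient $v\ne0$ lies in $L^2(\nu_*)$. Dividing by its top power and using (22), we find $v^*\nu_*(\mathbb R)v<\infty$. This contradicts $\Lambda^{1/2}\Sigma_*(\Lambda)\to\sqrt2\,\pi\langle FF^{\rm T}\rangle^{1/2}$.

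### 5.2. High frequencies

The mass of $\nu$ diverges as $\varepsilon\to0$, so we must regularize (18) before taking that limit. In this subsection $\varepsilon$ is fixed, and constants may depend on $p$ and $g$.

Put $b_{\Lambda,\alpha}=B(\chi(s/\Lambda)e_\alpha)$ for $\Lambda\ge1$. For $\Phi$ in sector $p$,

$$\|b\Phi\|\le C\|(1+|\Theta|)^{3/4}\Phi\|,\qquad\|(b-b_\Lambda)\Phi\|\le C(\Lambda^{-1/2}+\varepsilon)^{1/2}\|(1+|\Theta|)^{3/4}\Phi\|.\tag{25}$$

To prove this, first suppose that $\Phi$ has $\Theta$-spectrum in a unit interval. Split the argument of $B$ into unit intervals of $s$. By (15), the resulting vectors have spectra with bounded overlap, and (16) and (23) bound the sum of their squared norms. For general $\Phi$, sum over its unit spectral intervals with the Cauchy–Schwarz inequality.

We now dress the test vectors, following the idea of the Gross transformation [14]. Let

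$$\zeta^\alpha(s)=\frac{i(1-\chi(s/\Lambda))}s\,e_\alpha,\qquad W=\exp\Big(\sum_\alpha B^\dagger(\zeta^\alpha)a_\alpha\Big),\qquad\Gamma_{\alpha\alpha'}=\langle e_\alpha,\zeta^{\alpha'}\rangle_\nu .$$

By (22), $\|\zeta^\alpha\|\le C\Lambda^{-3/4}$ and $\|\Gamma\|\le C\Lambda^{-1/2}$. On each sector, $b_\Lambda^\dagger$ has norm $O(\Lambda^{1/4})$.

Let $g\perp\mathcal W_{2-p}$ be a trigonometric polynomial, and let $\Phi\in\mathrm{Dom}\,\Theta$ lie in sector $p$. The $j$th term of $W(g\otimes\Phi)$ lies in sector $p+j$. It involves $j$th derivatives of $g$, which are orthogonal to $\mathcal W_{2-p-j}$, so it is a sum of admissible vectors. Its norm is at most $C^{j+1}\Lambda^{-3j/4}\sqrt{(p+j)!}\,\|\Phi\|/j!$. We may therefore sum (18) over $j$.

By (15),

$$(i\Theta+b^\dagger\cdot a-a^\dagger\cdot b)W=W(i\Theta+b_\Lambda^\dagger\cdot a)-a^\dagger\cdot W(b+\Gamma a).$$

Replacing $W$ by $1$ on the right and dropping $\Gamma$, we obtain

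$$\big|\big\langle(i\Theta+b_\Lambda^\dagger\cdot a-a^\dagger\cdot b)(g\otimes\Phi),\Psi\big\rangle\big|\le C\Lambda^{-1/2}\|(1+|\Theta|)\Phi\|.\tag{26}$$

Let $\Psi_p$ be the sector-$p$ part of $\Psi$, and let $u\in\mathcal K$ be its partial inner product with $g$. Choose $\Phi=(i\Theta)^{-1}\mathbf 1_{|\Theta|>\Lambda}u$. Then (25) and (26) give

$$\|\mathbf 1_{|\Theta|>\Lambda}u\|^2\le C\Lambda^{-1/4}.\tag{27}$$

### 5.3. Absence of radiation

We use incoming and outgoing waves as in Lax–Phillips theory and its application to classical heat baths [15]. Put $\varphi_f(t)=\int e^{its}\nu(ds)f(s)\in\mathbb C^N$.

Still at fixed $\varepsilon$, let $P(f)$ be the spectral projection of $B^\dagger(f)B(f)/\|f\|^2$ onto $\{2,3,\dots\}$. On each sector it is a polynomial in that operator, and it vanishes on sectors $0$ and $1$. The commutation relations give

$$\|[b_\alpha,P(f_t)]\|\le\sqrt2\,|\varphi_f(t)|/\|f\| .$$

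By (17) and (18), $\Psi_p\in\mathrm{Dom}\,\Theta$ for $p\ge2$, with

$$i\Theta\Psi_p=a^\dagger\cdot b\,\Psi_{p+1}-b^\dagger\cdot a\,\Psi_{p-1}.$$

For $p=2$ we have $\Pi\Psi_2=0$, and the right side is to be projected by $1-\Pi$. Pair these equations with $P(f_t)\Psi_p$ and sum over $p$. The sum converges absolutely by (17), and gives

$$\frac d{dt}\|P(f_t)\Psi\|^2=2\,\mathrm{Re}\,\langle[b,P(f_t)]\Psi,a\Psi\rangle .$$

Consequently,

$$\Big|\|P(f_t)\Psi\|^2-\|P(f)\Psi\|^2\Big|\le\frac C{\|f\|}\Big|\int_0^t|\varphi_f(t')|\,dt'\Big|.\tag{28}$$

Now let $\varepsilon\to0$. Let $\mathcal K_*$ be the Hilbert space obtained from bounded sequences that lie in finitely many sectors. The operators $B(f)$ with $f$ continuous and compactly supported pass to the limit, and they extend to $f\in L^2(\nu_*)$. The commutators in (15) and the bound (16) persist.

By (17) and the compact embedding, the vectors $\Psi$ have a limit in $L^2(\pi)\otimes\mathcal K_*$ with no loss of norm. We call it $\Psi$ again. It satisfies (17). It also satisfies (28) whenever $(1+|s|)f\in L^2(\nu_*)$, because convergence in that weighted norm implies uniform convergence of $\varphi_f$, by (22).

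Since $\nu_*$ is absolutely continuous, $f_t\to0$ weakly as $t\to\pm\infty$. The form $f\mapsto\|B(f)\Psi\|^2$ has finite trace by (16) and (17). Therefore

$$B(f_t)\Psi\to0,\qquad P(f_t)\Psi\to0.\tag{29}$$

Let $\mathcal D_\pm$ consist of the functions $f=\rho^{-1}\hat\varphi$, where $\varphi$ is smooth and compactly supported in $\mp(0,\infty)$. By (24), $(1+|s|)f\in L^2(\nu_*)$. Moreover, $\varphi_f$ is a multiple of $\varphi$, so it vanishes for $\pm t\ge0$. Equations (28) and (29) then give $P(f)\Psi=0$, that is,

$$B(f)^2\Psi=0\qquad(f\in\mathcal D_+\text{ or }f\in\mathcal D_-).$$

Identities of this kind are understood sector by sector.

The space $\mathcal D_++\mathcal D_-$ is dense. Indeed, a function orthogonal to it is tempered by (24) and has Fourier transform supported at the origin. It is thus a polynomial, and it vanishes by (24).

Every term in the expansion of $(B(f_+)+B(f_-))^3$ contains a square. By density and polarization,

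$$B(f^1)B(f^2)B(f^3)\Psi=0\quad\text{for all }f^1,f^2,f^3\in L^2(\nu_*).\tag{30}$$

### 5.4. Form of the slow modes

Let $\mathcal K_0\subset\mathcal K_*$ be the closure of the sequences with uniformly bounded $\Theta$-spectrum. On $\mathcal K_0$ the group $e^{it\Theta}$ is strongly continuous. The subspace is invariant under $B(f)$ and $B^\dagger(f)$, so its projection commutes with them.

Write $\Psi=\Psi^0+\Psi^\infty$ according to $\mathcal K_0\oplus\mathcal K_0^\perp$. Trigonometric polynomials orthogonal to a finite-dimensional space are dense in its orthogonal complement. Hence (27) gives

$$\Psi^\infty\in\mathcal W_2\otimes\mathcal K_0^\perp.\tag{31}$$

It remains to identify $\Psi^0$. Let $f$ be continuous with compact support, and let $\Phi$ have bounded spectrum and lie in one sector. For $j=1,2,3$, take a trigonometric polynomial $g\perp\mathcal W_{2-j}$. Apply (26) to $g\otimes B^\dagger(f)^j\Phi$, and replace $b$ by $b_\Lambda$ using (25). Letting $\varepsilon\to0$ and then $\Lambda\to\infty$ gives

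$$\begin{aligned}&j\sum_\alpha\overline{\varphi_f(0)_\alpha}\,\langle g\otimes\Phi,a_\alpha B(f)^{j-1}\Psi^0\rangle=\langle g\otimes i\Theta B^\dagger(f)^j\Phi,\Psi^0\rangle\\&\qquad+\lim_{\Lambda\to\infty}\sum_\alpha\Big[\langle a_\alpha g\otimes\Phi,b_{\Lambda,\alpha}B(f)^j\Psi^0\rangle-\langle g\otimes b_{\Lambda,\alpha}\Phi,a_\alpha B(f)^j\Psi^0\rangle\Big].\end{aligned}\tag{32}$$

The pairs $(f,\varphi_f(0))$ are dense in $L^2(\nu_*)\oplus\mathbb C^N$. Otherwise a nonzero constant would belong to $L^2(\nu_*)$, contrary to (24). So whenever the right side of (32) vanishes, we may vary $f$ and $\varphi_f(0)$ independently on the left. We use (32) three times.

*The case $j=3$.* The right side vanishes by (30). Hence $aB(f)^2\Psi^0=0$. By polarization, $B(f^1)B(f^2)\Psi^0$ is constant in $x$.

*The case $j=2$.* Here $g\perp1$. The right side vanishes by the previous case and (30). Hence $a_\alpha B(f)\Psi^0$ is constant in $x$.

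*The case $j=1$.* Here both $g$ and $\nabla g$ have mean zero, so the bracket vanishes by the two previous cases. Replacing $(f,\Phi)$ by $(f_t,e^{it\Theta}\Phi)$, we are left with

$$\frac d{dt}\langle g\otimes e^{it\Theta}\Phi,B(f_t)\Psi^0\rangle=\sum_\alpha\overline{\varphi_f(t)_\alpha}\,\langle g\otimes e^{it\Theta}\Phi,a_\alpha\Psi^0\rangle.\tag{33}$$

The integrated form of (33) extends to $f\in\mathcal D_\pm$. For such $f$, the inner product on the left is constant for $\pm t\ge0$, and it tends to zero by (29). By density, $\langle g\otimes\Phi,B(f)\Psi^0\rangle=0$ for every $f$.

Equation (33) now gives $\langle g\otimes\Phi,a_\alpha\Psi^0\rangle=0$ for all $g\perp\mathcal W_1$. Every partial derivative of $\Psi^0$ thus lies in $\mathrm{span}\{1,F\}\otimes\mathcal K_0$. In other words,

$$\Psi^0\in\mathcal V\otimes\mathcal K_0.\tag{34}$$

Combining (17), (31) and (34), we reach

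$$1\le\|(1-\Pi)\Psi^0\|^2+\|(1-\Pi)\Psi^\infty\|^2\le\tau_*\big(\|a\Psi^0\|^2+\|a\Psi^\infty\|^2\big)\le\tau_*\lambda_0 .$$

This is the inequality required in Section 4.1, and the theorem is proved. $\square$

## 6. Conclusion

We extended the antisymmetric coupling of the duplicate system to many replicas and bounded the best attainable gap from both sides. The lower bound contains no barrier height. For a unique nondegenerate global minimum, it tends at low temperature to the harmonic relaxation rate of that minimum, as if the other valleys were absent. The upper bound comes from the total energy, which the additional force conserves and only the noise can relax.

The exponentially large constant $C_P$ enters the proof only through errors that vanish in the limits. It can therefore affect the required $n$ and $\gamma$, and we make no claim about the cost of a discretized simulation. Quantitative bounds on these two parameters remain open. So does the exact value of $\lambda_{\rm opt}$ between the bounds in (8) for anharmonic potentials.
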